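# Prime Tile Codes: Planar Quantum Codes with Efficiency of Optimal Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tile codes are planar quantum codes whose checks are translates of two patterns in a $B\times B$ box. Their efficiency $kd^2/n$ has so far been found by computing the distances of individual codes, or analytically for hypergraph products, where it is at most $(B-1)^2$. We determine the best possible efficiency up to a constant factor. We single out *prime tiles*, whose anyons form a field. For large $B$, almost every prime tile gives a $[[2L^2,\,2(B-1)^2,\,d]]$ code with $d>(B-1)L/28$ on every $L\times L$ layout with $L$ a multiple of $3(B-1)$. The efficiency therefore exceeds $(B-1)^4/784$. No two-dimensional stabilizer code of the same range achieves a higher power of $B$. The smallest layouts give tile codes of constant rate and linear distance. The checks have weight of order $B^2$, independent of $L$.

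---

The surface code [1] fits on a planar chip but stores little information. In its rotated form it has efficiency $kd^2/n=1$, and this ratio is bounded for every two-dimensional code with checks of bounded range [2]. The bound depends on the range, so it matters how much a given range can buy.

Steffan, Choe, Breuckmann, Pereira and Eberhardt [3] introduced tile codes to exploit this freedom, and Liang, Eberhardt and Chen [4] found closely related codes. With $4\times4$ boxes, Ref. [3] reaches efficiency $12.7$ at check weight 8 and reports an unconfirmed $18.6$ at weight 10. Later work adapted tile codes to nearest-neighbor gates [5] and described their logical operators and boundaries algebraically [6, 7]. The distance has remained a matter of computation, one layout at a time. To our knowledge, the only exception is the hypergraph product case [8, 9], where the efficiency is at most quadratic in the box size $B$.

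This Letter shows that the best efficiency of tile codes is $\Theta(B^4)$. We impose an algebraic condition on the tile that can be tested in polynomial time. We then prove that almost every tile satisfying it has distance of order $BL$, simultaneously on all $L\times L$ layouts with $L\ge 3(B-1)$. The result is asymptotic in $B$ and uses dense tiles. It does not improve the specific codes of weight 6 and 8 in Refs. [3, 4].

The closest result outside this family is due to Dai and Li [10]. They prove $kd^2/n=O(\ell^4)$ for every two-dimensional stabilizer code with interaction length $\ell$, and attain this order by concatenating surface codes with good codes. Their construction also has checks of growing weight, and its unit cell is a whole inner block. We reach the same order with two qubits per unit cell, a single pair of check patterns and the unmodified boundaries of Ref. [3].

***Tile codes —*** Put $D=B-1$, and let all intervals denote sets of integers. Let $\mathcal P$ be the space of polynomials in $\mathbb F_2[x,y]$ with exponents in $[0,D]^2$. An X-tile is a pair $(f,g)\in\mathcal P^2$ listing its horizontal and vertical edges.

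We use the unrotated layout of Ref. [3]. Each site of $[0,L)\times[0,M)$ carries a horizontal and a vertical edge, so $n=2LM$. The checks, truncated to the layout, are as follows.

- For $z\in[0,L-D)\times[-D,M)$, an X-check acts on the horizontal edges at $z+\operatorname{supp}f$ and the vertical edges at $z+\operatorname{supp}g$.
- For $z\in[-D,L)\times[0,M-D)$, a Z-check acts on the horizontal edges at $z+(D,D)-\operatorname{supp}g$ and the vertical edges at $z+(D,D)-\operatorname{supp}f$.

Polynomials act on binary functions on $\mathbb Z^2$ by $(a\varphi)(z)=\sum_\alpha a_\alpha\varphi(z-\alpha)$. If $\varphi$ is given on a rectangle $T$ and $a\in\mathcal P$, then $a\varphi$ is determined on the rectangle $T^\circ$ obtained by deleting the first $D$ rows and columns of $T$.

An X-type operator is a pair $(u,v)$ of functions, one for each edge direction, which we extend by zero outside the layout. It commutes with all Z-checks exactly when

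$$gu+fv=0\quad\text{on }\mathbb Z\times[D,M). \tag{1}$$

***Systematic construction of prime tiles —*** We call $(f,g)$ *prime* if it satisfies two conditions.

**(P1)** On each of the four sides of $[0,D]^2$, the coefficients of $f$ and $g$ define coprime binary forms of degree $D$.

**(P2)** The algebra $A=\mathbb F_2[x^{\pm1},y^{\pm1}]/(f,g)$ is a field.

Condition (P1) is an edge condition of the kind used in Refs. [6, 7]. It says that the curves $f=0$ and $g=0$ in $\mathbb P^1\times\mathbb P^1$ do not meet on the lines $x=0,\infty$ and $y=0,\infty$. It implies $k=\dim A=2D^2$.

The algebra $A$ describes the anyons of one type [4, 6, 11]. Condition (P2) says that the $2D^2$ intersection points of the two curves form a single Galois orbit.

Both conditions can be tested in time polynomial in $D$ (Appendix A). The construction is to draw $(f,g)$ uniformly at random until it passes this test.

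***Parameters of prime tile codes —*** Our main result is the following.

**Theorem 1.** *For all sufficiently large $D$, at least a fraction $D^{-3}$ of the pairs in $\mathcal P^2$ are prime. All but a fraction $2^{-D^2/200}$ of the prime pairs give, for all $L,M\ge3D$, a tile code with*

$$n=2LM,\qquad k=2D^2,\qquad d_X>\frac{3D^2}{28}\Big\lfloor\frac M{3D}\Big\rfloor,\qquad d_Z>\frac{3D^2}{28}\Big\lfloor\frac L{3D}\Big\rfloor .$$

If $L=M$ is a multiple of $3D$, this gives

$$d>\frac{DL}{28},\qquad \frac{kd^2}{n}>\frac{D^4}{784}.$$

For other $L\ge 3D$, rounding costs at most a factor of 4 in the efficiency, and this loss disappears as $L\to\infty$. At $L=M=3D$ the code has rate $1/9$ and relative distance above $1/168$. Tile codes can therefore be asymptotically good.

The exponent 4 is optimal by Ref. [10]. Under (P1) we also have an explicit converse, proved in Appendix A.

**Proposition 2.** *If (P1) holds and $L,M\ge2D$, then $kd^2/n\le D^4/(1-2^{-2D^2})^2$.*

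Table I compares these bounds with earlier results.

| Family | Box size | Check weight | $kd^2/n$ |
|---|---|---|---|
| Searched tile codes [3] | 3 | 6 | 4 |
| Searched tile codes [3] | 4 | 8 | 12.7 |
| Hypergraph product tile codes [8, 9] | $D+1$ | any | $\le D^2$ |
| **Prime tile codes (Theorem 1)** | $D+1$, large | $\le2(D+1)^2$ | $>D^4/784$ |
| All tile codes with (P1) | $D+1$ | any | $\le(1+o(1))D^4$ |

*Table I. Efficiency of tile codes. The third row follows from $k\le D^2$, $n\ge LM$ and $d\le\min(L,M)$.*

The proof of Theorem 1 is a counting argument of Gilbert–Varshamov type. Irreducibility plays a role similar to the one it has for random double circulant codes [12].

A direct count fails for two reasons. First, the tile contains only $2B^2$ random bits, while the number of candidate operators grows with $L$. Second, structured operators such as straight lines impose few conditions on the tile. We therefore count only inside a window of fixed size, and use (P2) to dispose of the structured operators.

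A *window* is a rectangle $W$ of width $4D+1$ and height $3D$. Let $\mathcal P_0\subset\mathcal P$ be the $D^2$-dimensional subspace with exponents in $[0,D)^2$. We call a pair $(u,v)$ *rich* on $W$ if at least one of the maps

$$a\mapsto (au)|_{W^\circ},\qquad a\mapsto (av)|_{W^\circ}$$

is injective on $\mathcal P_0$. This notion does not refer to the tile.

**Lemma 3.** *Let $(f,g)$ be prime, let $L,M\ge 3D$, and let $(u,v)$ be a nontrivial logical X-operator. Every band $\mathbb Z\times[j,j+3D)$ with $0\le j\le M-3D$ contains a window on which $(u,v)$ is rich.*

**Lemma 4.** *For all sufficiently large $D$, at least a fraction $D^{-3}$ of the pairs in $\mathcal P^2$ are prime.*

These lemmas are proved in Appendices B and C.

*Proof of Theorem 1.* Fix a window $W$. Let $\rho(f,g)$ be the least weight of a rich pair on $W$ with $gu+fv=0$ on $W^\circ$, or $\infty$ if there is none. This number does not depend on the position of $W$. For a prime tile, Eq. (1) and Lemma 3, applied to disjoint bands, give

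$$d_X\ge\rho(f,g)\,\lfloor M/3D\rfloor . \tag{2}$$

For a fixed rich pair, the linear map $(f,g)\mapsto(gu+fv)|_{W^\circ}$ has rank at least $D^2$. It therefore vanishes on at most a fraction $2^{-D^2}$ of $\mathcal P^2$.

A window has $N=24D^2+6D$ edges. With $\tau=3D^2/28$, the number of pairs $(u,v)$ on $W$ of weight at most $\tau$ is at most

$$\Big(\frac{eN}{\tau}\Big)^{\tau}=\big(e\,(224+56/D)\big)^{3D^2/28}\le2^{0.992D^2}$$

for large $D$, because $\frac3{28}\log_2(224e)<0.9911$. Hence $\rho(f,g)\le\tau$ for at most a fraction $2^{-D^2/125}$ of all tiles.

Appendix A shows that $d_Z$ equals the X-distance of the transposed tile $(f(y,x),g(y,x))$ on the $M\times L$ layout. Transposition permutes $\mathcal P^2$ and preserves primality. By Lemma 4, the fraction of prime tiles with $\rho\le\tau$ for either the tile or its transpose is at most

$$2D^3\,2^{-D^2/125}\le2^{-D^2/200}$$

for large $D$. For all other prime tiles, Eq. (2) gives both distance bounds. The value of $k$ is derived in Appendix A. ∎

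***Discussion —*** We have raised the proven efficiency of tile codes from quadratic to quartic order in the box size, which is the highest order possible. Translation invariance with two qubits per site thus costs at most a constant factor relative to arbitrary stabilizer codes of the same range. In addition, Eq. (2) bounds the distance of any prime tile on all layouts through one finite computation.

The constant compares well with the simplest layout of the concatenated construction [10]. Place inner blocks of $B^2/2$ qubits on the sites of rotated surface codes, so that $2\times2$ blocks fill a box. Inner CSS codes on the Gilbert–Varshamov bound then guarantee, to leading order, an efficiency of

$$\tfrac14B^4\max_\delta\,\delta^2\big(1-2H_2(\delta)\big)\approx3.3\times10^{-4}B^4,$$

where $H_2$ is the binary entropy. Theorem 1 guarantees $1.27\times10^{-3}B^4$. This is a comparison with one standard construction, not with all possible concatenations.

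Our result has three limitations. We give no explicit threshold for $D$. The primality test certifies the distance only with high probability. Finally, the check weight grows like $B^2$.

Some growth in weight is unavoidable in a theorem covering all layouts, since the parameters at $L=M=3D$ force weight $\Omega(\log B/\log\log B)$ (Appendix D). Whether tiles of bounded weight approach $B^4$ on much larger layouts is not settled here. It would also be useful to restrict numerical searches to prime tiles, including the higher weights recently explored on the torus [13].

## Appendix A: Structure of the codes

We assume (P1) and $L,M\ge2D$. The two lemmas below are elementary versions of the structure found in Refs. [6, 7]. We prove them because we need the exact sizes of the rectangles involved.

Both rest on the following fact.

**(S)** Let $\phi,\psi$ be the univariate polynomials given by $f,g$ on one side of the box. If a sequence $s$ of length at least $2D$ satisfies $\phi s=\psi s=0$ wherever these products are defined, then $s=0$.

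Indeed, the equations on any $2D$ consecutive entries form the Sylvester matrix of $\phi$ and $\psi$, which is invertible by (P1).

Let $\Lambda$ be the space of functions $\lambda$ on $\mathbb Z^2$ with $f\lambda=g\lambda=0$. Let $\Lambda(T)$ be the space of functions on a rectangle $T$ satisfying these equations on $T^\circ$.

**Lemma A1.** *If both sides of $T$ are at least $2D$, restriction $\Lambda\to\Lambda(T)$ is bijective. Restriction to any rectangle of width $2D$ and height $D$ is a bijection from $\Lambda$ onto all functions on that rectangle.*

*Proof.* Suppose $\lambda\in\Lambda(T)$ vanishes on a $2D\times D$ subrectangle. By (S) for the two horizontal sides, it vanishes on the $2D$ sites directly above and below, as far as these lie in $T$. By repetition, it vanishes on $2D$ full columns of $T$. By (S) for the vertical sides, it then vanishes on each further column. Thus $\dim\Lambda(T)\le2D^2$.

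For the reverse inequality, let $T$ have size $\ell\times m$. The map $\lambda\mapsto(f\lambda,g\lambda)$ lands in the kernel of the map $(s,s')\mapsto gs+fs'$, which sends pairs of functions on $T^\circ$ to functions on $T^{\circ\circ}$. The latter map is onto, because its transpose is multiplication by nonzero polynomials and hence injective. Therefore

$$\dim\Lambda(T)\ge \ell m-2(\ell-D)(m-D)+(\ell-2D)(m-2D)=2D^2 .$$

Restriction between nested rectangles of this kind is injective, and so it is bijective by dimension. Exhausting the plane by rectangles proves both claims. ∎

Sending $\lambda$ to the functional $x^iy^j\mapsto\lambda(-i,-j)$ identifies $\Lambda$ with the dual of $A$. Hence $\dim A=2D^2$.

If $0\ne a\in\mathcal P_0$, Lemma A1 provides $\lambda\in\Lambda$ with $(a\lambda)(0)=1$. So $a$ is nonzero in $A$. Since $\Lambda$ is an $A$-module, we conclude:

**(I)** For a prime tile, every nonzero $a\in\mathcal P_0$ acts invertibly on $\Lambda$.

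Lemma A1 also yields the matrices of $x$ and $y$ on $A$ by linear algebra on a rectangle of size $O(D)\times O(D)$. A finite commutative $\mathbb F_2$-algebra is a field exactly when the linear map $a\mapsto a^2$ is injective and has a one-dimensional fixed space. Together with four Sylvester determinants, this tests primality in polynomial time.

**Lemma A2.** *If $(u,v)$ satisfies Eq. (1), there is a unique function $h$ on $\mathbb Z\times[-D,M)$ that vanishes on all negative columns and satisfies*

$$u=fh,\qquad v=gh\qquad\text{on }\mathbb Z\times[0,M).$$

*The operator is a product of X-checks exactly when $h$ vanishes on all columns from $L-D$ onward.*

*Proof.* Let $\phi=f(0,y)$ and $\psi=g(0,y)$. Consider the maps

$$\mathbb F_2^{[-D,M)}\xrightarrow{\ s\mapsto(\phi s,\psi s)\ }\big(\mathbb F_2^{[0,M)}\big)^2\xrightarrow{\ (s,s')\mapsto\psi s+\phi s'\ }\mathbb F_2^{[D,M)} .$$

Their composition is zero. The first is injective by (S), and the second is onto because its transpose is injective. The dimensions are $M+D$, $2M$ and $M-D$, so the sequence is exact.

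We now construct $h$ from left to right. Suppose the columns of $h$ before column $i$ have been chosen, the others are still zero, and $(u-fh,v-gh)$ vanishes before column $i$. This difference satisfies Eq. (1), so its $i$th column lies in the kernel of the second map. By exactness, a unique choice of the $i$th column of $h$ cancels it.

For the last claim, the product of the X-checks anchored in a set is $(fh,gh)$ truncated to the layout, where $h$ is the indicator of that set. The allowed anchors fill exactly the columns $[0,L-D)$. ∎

*Symmetry and dimension.* Send the edge at site $(i,j)$ to the edge of the other direction at site $(M-1-j,\,L-1-i)$. The Z-check anchored at $(z_1,z_2)$ becomes the X-check of the transposed tile anchored at $(M-1-D-z_2,\,L-1-D-z_1)$. These are precisely the X-anchors of the $M\times L$ layout. Likewise, X-checks become Z-checks. This is the symmetry used in the proof of Theorem 1.

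Uniqueness in Lemma A2 shows that the X-checks are independent, and by symmetry so are the Z-checks. Therefore

$$k=2LM-(L-D)(M+D)-(L+D)(M-D)=2D^2 .$$

By (P1), each of $f$ and $g$ has a term on every side of the box. Every qubit therefore lies in checks of both types, and the final trimming step of Ref. [3] removes nothing.

*Proof of Proposition 2.* An X-operator supported in the first $D$ columns has $2DM$ coordinates, on which Eq. (1) imposes $2D(M-D)$ conditions. The solutions form a space of dimension at least $k$.

No nonzero solution is a product of X-checks. If it were, and $i\ge0$ were the last nonzero column of $h$, then (S) would make column $i+D$ of $(fh,gh)$ nonzero.

Each coordinate is nonzero on at most half of the solution space. Averaging over the nonzero solutions, as in the Plotkin bound, gives $d_X\le DM/(1-2^{-k})$. By symmetry, $d_Z\le DL/(1-2^{-k})$. The claim follows from $d^2\le d_Xd_Z$. ∎

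## Appendix B: Rich windows in logical operators

We prove Lemma 3. Let $(u,v)$ satisfy Eq. (1), and suppose that it is rich on none of the windows

$$W_i=[i,\,i+4D+1)\times[j,\,j+3D),\qquad i\in\mathbb Z .$$

We show that it is a product of X-checks. Take $h$ from Lemma A2. The plan is to attach an element of $\Lambda$ to each window and to show that it does not change along the band.

*The element attached to a window.* Put $T_i=W_i^\circ$, a rectangle of size $(3D+1)\times2D$. By assumption, there are nonzero $a_i,b_i\in\mathcal P_0$ with

$$a_iu=b_iv=0\quad\text{on }T_i .$$

The function $a_ib_ih$ is defined on $T_i$, because it involves only the rows $[j-D,\,j+3D)$ of $h$. On $T_i^\circ$ we have

$$f(a_ib_ih)=b_i(a_iu)=0,\qquad g(a_ib_ih)=a_i(b_iv)=0 .$$

So its restriction to $T_i$ belongs to $\Lambda(T_i)$. By Lemma A1 and (I), there is a unique $\lambda_i\in\Lambda$ with

$$a_ib_i(h-\lambda_i)=0\quad\text{on }T_i. \tag{B1}$$

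*Neighboring windows agree.* The rectangle $T=T_i\cap T_{i+1}$ has size $3D\times2D$, and $a_iu=b_{i+1}v=0$ on it. The same argument gives $\lambda'\in\Lambda$ with

$$a_ib_{i+1}(h-\lambda')=0\quad\text{on }T. \tag{B2}$$

Multiply Eq. (B1) by $b_{i+1}$, multiply Eq. (B2) by $b_i$, and subtract. The terms containing $h$ cancel, leaving

$$a_ib_ib_{i+1}(\lambda_i-\lambda')=0\quad\text{on }T^\circ .$$

The left side is an element of $\Lambda$, and $T^\circ$ has size $2D\times D$. By Lemma A1 it vanishes everywhere, and (I) gives $\lambda_i=\lambda'$.

Next, multiply Eq. (B1) for $i+1$ by $a_i$, and multiply Eq. (B2) by $a_{i+1}$. Subtracting gives $a_ia_{i+1}b_{i+1}(\lambda_{i+1}-\lambda')=0$ on $T^\circ$, and hence $\lambda_{i+1}=\lambda'$. Thus $\lambda_i$ is independent of $i$.

*The two ends of the band.* For $i<-4D$, all values of $h$ entering Eq. (B1) vanish. Lemma A1 and (I) then give $\lambda_i=0$. Consequently $\lambda_i=0$ for every $i$.

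To the right of the layout, $fh=gh=0$ on $[L,\infty)\times[0,M)$. Applying Lemma A1 to growing rectangles shows that $h$ agrees on $[L-D,\infty)\times[-D,M)$ with some $\mu\in\Lambda$.

For $i\ge L$, Eq. (B1) now reads $a_ib_i\mu=0$ on $T_i$, so $\mu=0$. Hence $h$ vanishes from column $L-D$ onward. By Lemma A2, $(u,v)$ is a product of X-checks. ∎

## Appendix C: Abundance of prime tiles

We prove Lemma 4. Identify $\mathcal P$ with the sections of $\mathcal O(D,D)$ on $X=\mathbb P^1\times\mathbb P^1$ over $\mathbb F_2$. Let $C_f\subset X$ be the zero scheme of $f$, and let $N_m=|C_f(\mathbb F_{2^m})|$.

We use two published results.

**Poonen's theorem** [14, Theorem 1.1]. For a smooth projective surface $X\subset\mathbb P^r$ over a finite field, the fraction of forms of degree $D$ that cut out a smooth curve on $X$ tends to $\zeta_X(3)^{-1}$ as $D\to\infty$.

**Weil's theorem** [15]. Let $C$ be a smooth, projective, geometrically irreducible curve of genus $\gamma\ge1$ over $\mathbb F_2$. The numerator $\mathcal L(t)$ of its zeta function has degree $2\gamma$, and its inverse roots have absolute value $\sqrt2$. In particular,

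$$|N_m-2^m-1|\le2\gamma\,2^{m/2}.$$

The class number is $J=|\operatorname{Pic}^0C|=\mathcal L(1)=2^\gamma\mathcal L(1/2)$, and $C$ has a divisor class $\mathfrak d$ of degree one. For each nontrivial character $\chi$ of $\operatorname{Pic}C/\langle\mathfrak d\rangle\cong\operatorname{Pic}^0C$, the product over closed points

$$\prod_{\mathfrak p}\big(1-\chi(\mathfrak p)\,t^{\deg\mathfrak p}\big)^{-1}$$

is a polynomial of degree $2\gamma-2$ whose inverse roots have absolute value $\sqrt2$.

*Choice of $f$.* Under the Segre embedding, forms of degree $D$ map linearly onto $\mathcal P$. Moreover,

$$\zeta_X(3)^{-1}=\tfrac78\big(\tfrac34\big)^2\tfrac12=\tfrac{63}{256}.$$

So for large $D$, at least one fifth of the curves $C_f$ are smooth. Being ample, they are geometrically connected and hence geometrically irreducible. Their genus is $\gamma=(D-1)^2$.

We next bound the class number for most of these curves. Put $m_0=\lceil4\log_2D\rceil$, which is at most $D$ for large $D$, and define

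$$Y=\sum_{m\le m_0}\frac{N_m}{m\,2^m}.$$

Consider a point of $X$ whose field of definition is $\mathbb F_{2^s}$ with $s\le m_0$. The spans of monomials of increasing total degree in its affine coordinates grow strictly until they fill this field. Evaluation $\mathcal P\to\mathbb F_{2^s}$ is therefore onto, and the point lies on $C_f$ with probability $2^{-s}$.

There are at most $(2^s+1)^2$ such points. For $m\le m_0$, the average over all $f\in\mathcal P$ therefore satisfies

$$\mathbb E N_m\le\sum_{s=1}^m(2^s+1)^2\,2^{-s}\le5\cdot2^m .$$

Thus $\mathbb EY\le5(1+\ln m_0)$. By Markov's inequality, $Y\le50(1+\ln m_0)$ for at least nine tenths of all $f$. Hence at least one tenth of all $f$ satisfy this bound and also define a smooth curve.

For such $f$, Weil's theorem gives

$$\ln\frac J{2^\gamma}=\sum_{m\ge1}\frac{N_m-2^m-1}{m\,2^m}\le Y+2\gamma\sum_{m>m_0}2^{-m/2}\le Y+5 .$$

It follows that

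$$J\le2^{(D-1)^2}\cdot O\big((\log D)^{50}\big). \tag{C1}$$

*Choice of $g$.* Fix such an $f$. Let $\mathfrak c$ be the class of $\mathcal O(D,D)$ on $C_f$, which has degree $\nu=2D^2$. We count closed points in this class. Define

$$\Psi(\chi)=\sum_{r\deg\mathfrak p=\nu}\chi(\mathfrak p)^r\deg\mathfrak p ,$$

where the sum runs over closed points $\mathfrak p$ and integers $r\ge1$. Taking logarithmic derivatives in Weil's theorem gives

$$\Psi(1)=N_\nu\ge2^\nu-2\gamma\,2^{\nu/2},\qquad |\Psi(\chi)|\le2\gamma\,2^{\nu/2}\quad(\chi\ne1).$$

By orthogonality of characters,

$$\sum_{r\mathfrak p\in\mathfrak c}\deg\mathfrak p=\frac1J\sum_\chi\overline{\chi(\mathfrak c)}\,\Psi(\chi)\ge\frac{2^{2D^2}}J-2\gamma\,2^{D^2}.$$

The terms with $r\ge2$ contribute at most $\sum_{m\le D^2}N_m=O(2^{D^2})$. By Eq. (C1), the main term is at least $2^{D^2+2D-1}/O((\log D)^{50})$, which dominates both errors. Since $|\mathcal P|=2^{D^2+2D+1}$, the class $\mathfrak c$ contains at least

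$$\frac{|\mathcal P|}{O\big(D^2(\log D)^{50}\big)}$$

closed points of degree $2D^2$.

Each such point $\mathfrak p$ is the zero divisor of a section of $\mathcal O(D,D)$ on $C_f$. This section extends to some $g\in\mathcal P$, because $H^1(X,\mathcal O_X)=0$. Distinct points give distinct $g$. The scheme $f=g=0$ is then the single reduced point $\mathfrak p$.

The curve $C_f$ meets each of the lines $x=0,\infty$ and $y=0,\infty$ in a divisor of degree $D<\deg\mathfrak p$. So $\mathfrak p$ lies on none of them, which is (P1). The algebra $A$ is the residue field of $\mathfrak p$, which is (P2).

Prime pairs thus make up a fraction at least $1/O(D^2(\log D)^{50})$ of $\mathcal P^2$. This exceeds $D^{-3}$ for large $D$. ∎

## Appendix D: Check weight at constant rate

Consider a tile code of rate $R=k/n>0$ whose tile has weight $w$. Let $r$ be the least positive integer with $(1+R)^r>2(2r+1)^w$. We claim that

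$$d\le2(2r+1)^w .$$

For $R=1/9$ we have $r=O(w\log w)$, and hence $d\le2^{O(w\log w)}$. A distance of order $D^2$ at this rate therefore requires $w=\Omega(\log D/\log\log D)$.

The proof combines standard ball growing with the correctability arguments of Refs. [2, 16]. Join two qubits if they share a check. Each step in this graph changes the site by a difference of two exponent vectors of the tile. A ball of radius $s$ therefore contains at most $2(2s+1)^w$ qubits.

Pick a remaining qubit and grow balls around it in the graph induced on the remaining qubits. By the choice of $r$, there is a radius $s<r$ at which the next sphere has fewer than $R$ times as many qubits as the ball. Set this ball aside as a cluster, discard the sphere, and repeat until no qubits remain.

In total, fewer than $Rn=k$ qubits are discarded, and no check meets two clusters. If $d>2(2r+1)^w$, every cluster is correctable, and therefore so is their union. By the cleaning lemma [16], all logical operators then have representatives on the discarded qubits. This requires at least $k$ discarded qubits, a contradiction. ∎
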